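\documentclass[prd,onecolumn,notitlepage,nofootinbib,showkeys]{revtex4-2}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Quantum-statistical uniqueness of Kerr-anti-de Sitter thermodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Infinitely many thermodynamic descriptions of Kerr-anti-de Sitter black holes satisfy both the first law and the quantum statistical relation. We show that this freedom disappears one order beyond the saddle-point approximation. In every dimension $D\geq4$, and for arbitrary rotation, a description reproduces the Euclidean partition function through Gaussian order if and only if its mass is a linear combination of the conserved charges with constant coefficients. The static limit and reflection symmetry then leave only the usual thermodynamics, without any assumption about the reference frame. The proof continues the ratio of fluctuation determinants to a complex horizon, where it has a pole whose order is the rank of the Hessian of the mass. A corresponding result is obtained for four-dimensional charged black holes. We also derive the uniqueness independently from the zeroth law. Finally, we show that a single description in each dimension has a geometric volume, and that its grand potential is unbounded below whenever the black hole rotates.
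\end{abstract}

\keywords{black-hole thermodynamics, Kerr-anti-de Sitter spacetime, quantum statistical relation, thermal fluctuations, zeroth law}
\maketitle

\section{Introduction}

Black holes in anti-de Sitter (adS) space can be in stable equilibrium with their own radiation \cite{HP}, which makes them a natural setting for the statistical interpretation of horizon thermodynamics. Rotation introduces an ambiguity. A Kerr-anti-de Sitter (KadS) geometry has many stationary Killing fields, and its mass, temperature, angular velocities and volume depend on which of them is called time translation. When this choice is allowed to vary from one black hole to another, many inequivalent first laws can be written.

The standard choice is the frame that does not rotate at infinity \cite{CCK,GPP}. It gives the usual thermodynamic theory (UTT), whose first law is understood in terms of fixed boundary data and integrable Hamiltonian charges \cite{PS,HSJ}. The volume conjugate to the pressure in this theory is not the geometric volume \cite{CGKP,BallikThesis}. The Boyer-Lindquist quantities of Ref.~\cite{HHT} do involve the geometric volume, but they violate the first law \cite{GPP}. A rescaling of time repairs this defect \cite{CJK,GDG,CBM24} and produces the alternative thermodynamic theory (ATT). Infinitely many further descriptions are generated by isohomogeneous transformations \cite{CBM24,CBM25}.

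Campos, Baldiotti and Molina \cite{CBM26} proposed to select among these descriptions with the quantum statistical relation (QSR), which equates the grand potential to the temperature times the Euclidean action \cite{GH,GPP}. In four dimensions they found that the masses compatible with it are $M\,G(J^2P/M^2)$, where $M$ is the UTT mass and $G$ is a free function. They also showed that the description becomes unique once a frame is prescribed, or once the volume is required to be geometric. More recently, Ballik \cite{Ballik} gave, for any dimension, the condition on a Killing field under which its charge obeys both the first law and the QSR. This condition also admits the ATT alongside the UTT. The question addressed here is whether quantum statistics can fix the description without a prior choice of frame. We find that it can, if the comparison behind the QSR is carried one order further.

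Our results are the following.
\begin{enumerate}[label=\roman*)]
\item For every $D\geq4$ and any set of angular momenta, a description agrees with the Euclidean partition function through Gaussian order if and only if its mass is linear in the conserved charges. The only such description that is reflection symmetric and has the Schwarzschild-adS limit is the UTT. In particular, the free function of Ref.~\cite{CBM26} must be $G=1$.

\item For any nonlinear mass, the discrepancy depends on the size of the black hole at fixed rotation parameters. It therefore cannot be absorbed by a normalization that depends only on the frame.

\item Agreement through Gaussian order also forces linearity for four-dimensional Kerr-Newman-adS black holes.

\item For KadS black holes in every $D\geq4$, the same uniqueness follows from the QSR and the zeroth law, with no reference to fluctuations.

\item The characterization of the ATT by its geometric volume holds in every $D\geq4$. However, no rotating black hole minimizes the ATT grand potential, which is unbounded below.
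\end{enumerate}

Section~\ref{sec:descriptions} collects the KadS state functions and defines the descriptions to be compared. Section~\ref{sec:euclid} treats the QSR at leading and Gaussian order and establishes i)--iii). The zeroth law is the subject of Section~\ref{sec:zeroth}, and the geometric volume that of Section~\ref{sec:volume}. Section~\ref{sec:final} discusses the scope of the results. Two calculations, for neutral and for charged black holes, are given in Appendices~\ref{app:weinhold} and~\ref{app:charged}. Newton's constant, $c$ and $k_B$ are set to one, and $\hbar$ is displayed only where it orders the semiclassical expansion.

\section{Thermodynamic descriptions in arbitrary dimension}
\label{sec:descriptions}

\subsection{Kerr-anti-de Sitter black holes}

Let $D=2n+1+\epsilon\geq4$, with $\epsilon=0$ or $1$. The KadS metric \cite{GLPP} depends on a mass parameter $m$, on $n$ rotation parameters $a_i$ and on the adS radius $L$, with $\Xi_i\equiv1-a_i^2/L^2>0$. We need only its state functions, which we take from Refs.~\cite{GPP,CGKP}. Unless the pressure is being varied, we set $L=1$. Denoting the horizon radius by $r>0$ and the area of the unit $(D-2)$-sphere by $\mathcal A$, define
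\begin{equation}
\mu\equiv\frac{\mathcal A\,m}{4\pi\prod_i\Xi_i}
=\frac{\mathcal A}{8\pi}\,r^{\epsilon-2}(1+r^2)\prod_i\frac{r^2+a_i^2}{\Xi_i}~.
\label{mu}
\end{equation}
The energy, angular momenta and entropy are
\begin{equation}
E=\mu\,e~,\qquad J_i=\mu\,j_i~,\qquad S=\frac{2\pi\mu r}{1+r^2}~,\qquad
e\equiv\sum_i\frac1{\Xi_i}-\frac{1-\epsilon}{2}~,\qquad j_i\equiv\frac{a_i}{\Xi_i}~.
\label{charges}
\end{equation}
In the frame $\{t,\phi_i\}$ that does not rotate at infinity, the temperature and angular velocities are
\begin{equation}
T=\beta^{-1}=\frac{1+r^2}{4\pi r}\left[\epsilon-2+\frac{2r^2}{1+r^2}+\sum_i\frac{2r^2}{r^2+a_i^2}\right]~,\qquad
\Omega_i=\frac{a_i(1+r^2)}{r^2+a_i^2}~.
\label{TOmega}
\end{equation}
These quantities constitute the UTT. They satisfy the first law and the QSR,
\begin{equation}
\dd E=T\dd S+\Omega\cdot\dd J+V\dd P~,\qquad
E-TS-\Omega\cdot J=TI=\frac{\mu}{2}\,\frac{1-r^2}{1+r^2}~,
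\label{UTT}
\end{equation}
where $I$ is the Euclidean action measured from adS, $P=(D-1)(D-2)/(16\pi L^2)$, and a dot denotes a sum over $i$.

The states we consider are the black holes with $T>0$. Two properties of this set will be used. First, Eq.~\eqref{charges} implies
\begin{equation}
E=\frac{n+\epsilon-1}{2}\,\mu+\sum_i\sqrt{\frac{\mu^2}{4}+J_i^2}~,
\end{equation}
which has a positive $\mu$-derivative at fixed $J_i$. Hence $(\mu,a_i)\mapsto X\equiv(E,J_i)$ is a diffeomorphism from $\{\mu>0,\,|a_i|<1\}$ onto the convex cone
\begin{equation}
\mathcal C=\Big\{X:\ E>\sum_i|J_i|\Big\}~.
\end{equation}
The rays of this cone are the lines of constant $a_i$. Second, the bracket in Eq.~\eqref{TOmega} equals $r\,\partial_r\ln\mu$, increases with $r$ and tends to $D-1$. Therefore the black holes on each ray form a half-line, along which $r$ and $\mu$ increase without bound.

\subsection{Descriptions and their frames}

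A description is a set of state functions $(M_1,T_1,\Omega_{1i},V_1)$, with $M_1$ twice continuously differentiable and $T_1>0$, such that
\begin{equation}
\dd M_1=T_1\dd S+\Omega_1\cdot\dd J+V_1\dd P~.
\label{firstlaw}
\end{equation}
As in Ref.~\cite{CBM26}, the variables $S$, $J_i$ and $P$ are common to all descriptions. No Smarr relation is assumed before Section~\ref{sec:volume}. We call a description \textit{normalized} if $M_1=E$ when all $J_i$ vanish, and \textit{reflection symmetric} if $M_1$ is invariant under $J\to-J$.

The frame of a description is specified by
\begin{equation}
N\equiv\frac{T_1}{T}~,\qquad \omega_i\equiv N\Omega_i-\Omega_{1i}~.
\end{equation}
Indeed, $T_1$ and $\Omega_{1i}$ are the temperature and angular velocities relative to the Killing field $\xi_1=N\partial_t+\omega\cdot\partial_\phi$ \cite{CBM26}. Comparing Eqs.~\eqref{UTT} and~\eqref{firstlaw} at fixed $P$, we obtain
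\begin{equation}
\dd M_1=N\dd E-\omega\cdot\dd J~.
\label{gradient}
\end{equation}
We call a description \textit{linear} if $M_1=NE-\omega\cdot J$, with $N$ and $\omega_i$ depending at most on $P$. A normalized linear description has $N=1$, and a reflection-symmetric one has $\omega_i=0$. With both properties $M_1=E$, and the description is the UTT.

\subsection{The alternative description}

The ATT was extended to higher dimensions in Ref.~\cite{CBM24}. For completeness, we derive the version used below. With $L$ restored, the first expression for $\mu$ in Eq.~\eqref{mu} and the expressions for $E$ and $J_i$ are unchanged, and \cite{CGKP}
\begin{equation}
E=\frac{D-2}{2}\,\mu+\frac{a\cdot J}{L^2}~,\qquad
V=V_{\rm geo}+\frac{8\pi\,a\cdot J}{(D-1)(D-2)}~,\qquad V_{\rm geo}=\frac{4rS}{D-1}~.
\end{equation}
Here $V_{\rm geo}$ is the geometric, or vector, volume \cite{BL,BallikThesis}. The first law in Eq.~\eqref{UTT} then gives
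\begin{equation}
T\dd S+\Big(\Omega-\frac{a}{L^2}\Big)\cdot\dd J+V_{\rm geo}\dd P
=\frac{D-2}{2}\,\dd\mu+\frac{\mu}{2}\sum_i\frac{\dd(a_i^2/L^2)}{\Xi_i}
=\frac{\dd M_A}{N_A}~,
\label{ATTlaw}
\end{equation}
where
\begin{equation}
M_A\equiv\frac{D-2}{2}\,\mu N_A~,\qquad N_A\equiv\prod_i\Xi_i^{-1/(D-2)}~.
\label{MA}
\end{equation}
Thus $M_A$ defines a description, with $T_A=N_AT$, $\Omega_{Ai}=N_A(\Omega_i-a_i/L^2)$ and $V_A=N_AV_{\rm geo}$. For $D=4$ it reduces to the known mass $m/\Xi^{3/2}=(E^2-J^2/L^2)^{1/2}$.

\section{Constraints from the Euclidean partition function}
\label{sec:euclid}

\subsection{The saddle-point approximation}
\label{sec:saddle}

A description satisfies the QSR if $M_1-T_1S-\Omega_1\cdot J=T_1I$. Eliminating $I$ with Eq.~\eqref{UTT}, this condition becomes
\begin{equation}
M_1=NE-\omega\cdot J~.
\label{euler}
\end{equation}
By Eq.~\eqref{gradient}, this is Euler's equation $\mu\,\partial_\mu M_1=M_1$. Since the states on each ray form a connected set, the QSR holds if and only if
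\begin{equation}
M_1=\mu\,f(a_1,\dots,a_n)
\label{family}
\end{equation}
for some function $f$. In other words, $M_1$ is homogeneous of degree one in $X$. We use Eq.~\eqref{family} to extend it to all of $\mathcal C$, and note that $N$ and $\omega_i$ are constant along rays.

We claim no novelty for this step. Equations~\eqref{gradient} and~\eqref{euler} give $E\,\dd N-J\cdot\dd\omega=0$, which is the condition of Ref.~\cite{Ballik}. For $D=4$ we have $a=J/E$, and the scale-covariant, reflection-symmetric members of Eq.~\eqref{family} form the class found in Ref.~\cite{CBM26}.

To discuss stability, fix a black hole $X_*$ and let an asterisk denote evaluation at it. The grand potential of another state $X$ in the same heat bath, in units of the bath temperature, is
\begin{equation}
\Psi_1(X)=\beta_1^*\left[M_1(X)-\Omega_1^*\cdot J\right]-S(X)~,\qquad\beta_1\equiv T_1^{-1}~.
\end{equation}
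Let $\Psi_0$ be the same function for the UTT. Then
\begin{equation}
\Psi_1(X)-\Psi_0(X)=\beta_1^*\left[M_1(X)-N^*E+\omega^*\cdot J\right]~.
\label{difference}
\end{equation}
Both functions are stationary at $X_*$, where they equal $I^*$. If $M_1$ is convex, the right-hand side of Eq.~\eqref{difference} is nonnegative. Every locally or globally stable black hole of the UTT then keeps its stability, and the Hawking-Page locus $I=0$ is unchanged. The masses $(E^2+\lambda\,J\cdot J/L^2)^{1/2}$, with $\lambda>0$, are normalized and reflection-symmetric examples. Demanding that stable black holes remain stable is therefore not enough for uniqueness.

\subsection{Gaussian fluctuations}

The QSR expresses the agreement of two partition functions at leading order. The first is the Euclidean path integral. Its boundary condition is the identification
\begin{equation}
(t,\phi_i)\sim(t+i\beta,\ \phi_i+i\beta\Omega_i)
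\label{identification}
\end{equation}
of a fixed conformal boundary, so it represents $\mathrm{Tr}\,e^{-\beta(E-\Omega\cdot J)/\hbar}$. In coordinates adapted to $\xi_1$ the periods are relabeled as $\beta_1$ and $\beta_1\Omega_{1i}$ \cite{CBM26}, but a change of coordinates does not alter the integral. The second is the grand-canonical sum $\mathrm{Tr}\,e^{-\beta_1(M_1-\Omega_1\cdot J)/\hbar}$ of the description, in which $M_1$ is a function of the commuting charges $X$.

Both traces involve the same density of states. We assume that, after coarse graining, it has the semiclassical form
\begin{equation}
\rho(X)=A(\hbar)\left[\rho_0(X)+o(1)\right]e^{S(X)/\hbar}
\label{density}
\end{equation}
locally uniformly as $\hbar\to0$, with $\rho_0$ continuous and positive. The one-loop determinants of the fields enter through $A$ and $\rho_0$, whose values will not be needed. The contributions of the black hole $X_*$ to the two traces are
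\begin{equation}
Z_k=A(\hbar)\int_U\dd^{n+1}X\left[\rho_0(X)+o(1)\right]e^{-\Psi_k(X)/\hbar}~,\qquad k=0,1~,
\label{Zk}
\end{equation}
where $U$ is a sufficiently small ball around $X_*$. With all Hessians taken with respect to $X$ at fixed $P$, define
\begin{equation}
W\equiv-T\Hess S~,\qquad B\equiv N^{-1}\Hess M_1~,\qquad
\mathcal R\equiv\frac{\det(W+B)}{\det W}~.
\label{R}
\end{equation}
The quadratic form $W$ is the Weinhold metric \cite{Weinhold,Ruppeiner}, and we call a black hole \textit{stable} if $W$ is positive definite. On every ray, all sufficiently large black holes are stable (Appendix~\ref{app:weinhold}).

Let $X_*$ be stable and let the description satisfy the QSR. The Hessians of $\Psi_0$ and $\Psi_1$ at $X_*$ are $\beta W$ and $\beta(W+B)$. Substituting $X=X_*+\sqrt\hbar\,Y$ in Eq.~\eqref{Zk}, we find
\begin{equation}
\lim_{\hbar\to0}\frac{Z_1}{Z_0}=
\begin{cases}
\mathcal R^{-1/2}&\text{if $W+B$ is positive definite}~,\\
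\infty&\text{otherwise}~.
\end{cases}
\label{ratio}
\end{equation}
The first case follows from dominated convergence and the second from Fatou's lemma. The factors $A$, $\rho_0(X_*)$ and $e^{-I^*/\hbar}$ cancel.

We say that the QSR holds \textit{through Gaussian order} at $X_*$ if the limit~\eqref{ratio} equals one. The usual QSR is the statement $\ln Z_1=\ln Z_0+o(\hbar^{-1})$ for the saddle, and the new requirement is $\ln Z_1=\ln Z_0+o(1)$. Gaussian corrections of this kind are familiar in black-hole thermodynamics \cite{DMB,Sen}. It is also known, from generalized canonical ensembles \cite{CETT}, that a nonlinear term in the Boltzmann exponent changes the fluctuations. What must be decided here is whether it can leave their determinant unchanged. At a single state the answer is yes for $n\geq2$, because $\mathcal R=1$ is one equation for the $n(n+1)/2$ independent components of $B$.

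\subsection{Uniqueness of the usual thermodynamics}
\label{sec:unique}

We now follow $\mathcal R$ along a ray. Since $M_1$ is homogeneous of degree one, the real symmetric matrix
\begin{equation}
b\equiv\mu B
\end{equation}
depends only on the $a_i$. The size of the black hole thus enters $\mathcal R=\det[\mathbf 1+(\mu W)^{-1}b]$ only through the known matrix $\mu W$. Appendix~\ref{app:weinhold} shows that its entries are rational functions of $y\equiv1+r^2$ and that, for all values of the $a_i$,
\begin{equation}
\mu W=-y\,\mathbf 1+O(y^2)\qquad\text{as }y\to0~.
\label{key}
\end{equation}
The point $y=0$ is the complex horizon $r=\pm iL$. Complex horizons have been used before, notably in area product formulas \cite{CGP}. Their use here is that $W$ becomes proportional to $\dd E^2+\dd J\cdot\dd J$, the Killing form of $\mathfrak{so}(D-1,2)$ on its compact Cartan subalgebra, which is definite. Only rational functions are continued in this argument. No analyticity of $M_1$ is required, because $b$ is held fixed.

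Let $\lambda_1,\dots,\lambda_k$ be the nonzero eigenvalues of $b$. An orthogonal change of basis diagonalizes $b$ and preserves Eq.~\eqref{key}. In this basis the last $n+1-k$ columns of $(\mu W)^{-1}b$ vanish. Hence $\mathcal R$ is the determinant of the upper $k\times k$ block of $\mathbf 1+(\mu W)^{-1}b$, which is $-y^{-1}[\mathrm{diag}(\lambda_1,\dots,\lambda_k)+O(y)]$. Therefore
\begin{equation}
\mathcal R=\frac{\lambda_1\cdots\lambda_k}{(-y)^k}\left[1+O(y)\right]~.
\label{pole}
\end{equation}
On each ray, $\mathcal R$ is a rational function of $r^2$ with a pole at $r^2=-L^2$ whose order is exactly the rank of $\Hess M_1$.

A rational function that takes the same value at infinitely many points is constant and has no pole. Thus, if $\mathcal R$ is constant on a segment of a ray, however short, then $\Hess M_1=0$ on the whole ray. If this happens on every ray, $M_1$ is affine on the convex cone $\mathcal C$, and it is linear by Eq.~\eqref{euler}. Conversely, Eq.~\eqref{difference} vanishes identically for a linear description, so that $Z_1=Z_0$ exactly. Together with Eq.~\eqref{ratio}, this proves our main result.

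\begin{quote}\itshape
Let $D\geq4$, and consider a description of KadS black holes that satisfies the first law and the QSR. The following statements are equivalent:
\begin{enumerate}[label=(\alph*)]
\item the QSR holds through Gaussian order at every stable black hole;
\item every ray contains a segment of stable black holes on which $\lim_{\hbar\to0}Z_1/Z_0$ is finite and constant;
\item the description is linear.
\end{enumerate}
The only normalized, reflection-symmetric description with these properties is the UTT.
\end{quote}

Condition (b) allows the constant to depend on the $a_i$. The conclusion is therefore insensitive to changes of measure such as $\dd E\,\dd^nJ\to\dd M_1\,\dd^nJ$, whose Jacobian is $N$. The argument is also local: if (a) holds on a connected open set of stable states, then $M_1$ is linear on that set. The freedom left in (c) consists of one change of time unit and one rigid rotation, applied to all black holes at a given pressure. It does not change the ensemble. In four dimensions the rotations $M_1=E-cJ/L$ are the temperature-preserving transformations noted in Ref.~\cite{CBM26}.

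\subsection{The four-dimensional case}

For $D=4$ the obstruction has a short closed form. Write $M_1=E\,\gamma(a)$, with $a=J/E$. Then
\begin{equation}
N=\gamma-a\gamma'~,\qquad \Hess M_1=E\gamma''\,\dd a^2~,\qquad E\,\dd a=(1-a\Omega)\,\dd J-aT\,\dd S~.
\end{equation}
Since $W=\dd T\,\dd S+\dd\Omega\,\dd J$ (Appendix~\ref{app:weinhold}), it follows that
\begin{equation}
\mathcal R=1+\frac{E\gamma''}{N}\,W^{-1}(\dd a,\dd a)
=1+\frac{\gamma''}{N}\left[(1-a\Omega)\Big(\frac{\partial a}{\partial\Omega}\Big)_T-aT\Big(\frac{\partial a}{\partial T}\Big)_\Omega\right]~.
\end{equation}
The derivatives are obtained by inverting the Jacobian matrix of Eq.~\eqref{TOmega}, whose determinant is
\begin{equation}
\frac{\partial(T,\Omega)}{\partial(r,a)}=\frac{(1+r^2)\,p}{4\pi r^2(r^2+a^2)^2}~,\qquad p\equiv3r^4-(1+a^2)r^2-a^2~.
\end{equation}
The result is
\begin{equation}
\mathcal R=1+\frac{\Xi\,\gamma''}{\gamma-a\gamma'}\;\frac{r^2\,(p+4a^2)}{(1+r^2)\,p}~,
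\end{equation}
which displays the simple pole predicted by Eq.~\eqref{pole}. For the ATT, $\gamma=\sqrt\Xi$ and
\begin{equation}
\mathcal R_A=\frac{p-4a^2r^2}{(1+r^2)\,p}~.
\end{equation}
For large black holes, the ATT saddle therefore overestimates the Euclidean partition function by a factor that grows as $r/L$.

\subsection{Charged black holes}
\label{sec:charged}

Consider now the four-dimensional Kerr-Newman-adS family \cite{CCK}, with charge parameter $q$. Its outer horizon is the largest root of
\begin{equation}
\Delta(r)=(r^2+a^2)(1+r^2)-2mr+q^2~,
\end{equation}
and
\begin{equation}
E=\frac{m}{\Xi^2}~,\qquad J=aE~,\qquad Q=\frac q\Xi~,\qquad S=\frac{\pi(r^2+a^2)}{\Xi}~.
\label{KN}
\end{equation}
The first law acquires a term $\Phi\,\dd Q$, and the action at fixed potential is $I=\beta(E-\Omega J-\Phi Q)-S$ \cite{CCK}. The preceding definitions apply with $X=(E,J,Q)$. The black holes on each ray again form a connected set (Appendix~\ref{app:charged}), so the QSR makes $M_1$ homogeneous of degree one in $X$. It now leaves a free function of the two variables $J/E$ and $Q/E$, and even the static description is not fixed at leading order.

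The argument of Section~\ref{sec:unique} does not carry over directly, because the quadratic form at the complex horizon becomes $2\dd E^2+2\dd J^2-\dd Q^2$, which is indefinite. Appendix~\ref{app:charged} combines three points of the complexified ray with the bound $E>|J|+|Q|$. It shows that, if $JQ\neq0$ and $\mathcal R$ is constant on a segment of the ray, then $B=0$ on that ray. Rays with $JQ\neq0$ are dense and $B$ is continuous, so we obtain the following result.

\begin{quote}\itshape
On any connected open set of stable Kerr-Newman-adS black holes where the QSR holds through Gaussian order, $M_1$ is a linear combination of $E$, $J$ and $Q$ with coefficients depending only on $P$.
\end{quote}

If $\mathcal R=1$ is required at all nondegenerate saddles, stable or not, linearity holds on the whole state space. Normalization at $J=Q=0$, reflection symmetry and charge conjugation then give $M_1=E$.

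\section{Temperature and the zeroth law}
\label{sec:zeroth}

We return to neutral black holes in $D\geq4$ and give a second derivation of the uniqueness, which does not use Eq.~\eqref{density}. Two black holes with the same $T$, $\Omega_i$ and $P$ fill in the same boundary~\eqref{identification}. They are saddles of one path integral, in equilibrium with one heat bath. We say that a description obeys the \textit{zeroth law} if it assigns the same temperature $T_1$ to any two such black holes. Equivalently, they have the same $N$. No condition is placed on the angular velocities $\Omega_{1i}$.

The idea is to pair a large black hole of arbitrary rotation with a small one that is almost static. Fix the $a_i$ and let $r\to\infty$. By Eq.~\eqref{TOmega}, $\beta\to0^+$ and $\Omega_i\to a_i$. For a second black hole, of radius $r'$ and rotation parameters $a_i'=r'^2c_i$, the same equation gives
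\begin{equation}
\beta'=\frac{4\pi r'}{1+r'^2}\left[\epsilon-2+\frac{2r'^2}{1+r'^2}+\sum_i\frac{2}{1+r'^2c_i^2}\right]^{-1}~,\qquad
\Omega_i'=\frac{c_i(1+r'^2)}{1+r'^2c_i^2}~.
\end{equation}
The map $(r',c_i)\mapsto(\beta',\Omega_i')$ is analytic near the point $(0,a_i)$, which it leaves fixed. Its Jacobian matrix there is $\mathrm{diag}(4\pi/(D-3),1,\dots,1)$. By the inverse function theorem, for all large $r$ there is a solution of $\beta'=\beta$ and $\Omega_i'=\Omega_i$, with $r'\to0$ and $c_i\to a_i$ as $r\to\infty$. It has $r'>0$ because $\beta>0$. This small black hole shares the heat bath of the large one, and its rotation parameters $a_i'$ tend to zero.

If the QSR holds, $N$ is a continuous function of the rotation parameters alone. The zeroth law then gives
\begin{equation}
N(a)=N(a')\longrightarrow N(0)~,
\end{equation}
so $N$ is constant on $\mathcal C$. By Eq.~\eqref{gradient}, $M_1-NE$ is independent of $E$, and so is its gradient $-\omega$ with respect to $J$. We may therefore evaluate $\omega_i$ in the limit $E\to\infty$ at fixed $J$. In this limit $a\to0$, and hence $\omega_i(a)=\omega_i(0)$. Thus $M_1$ is linear. The converse is immediate, and we conclude:

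\begin{quote}\itshape
For $D\geq4$, a description of KadS black holes satisfies the QSR and the zeroth law if and only if it is linear. If it is also normalized and reflection symmetric, it is the UTT.
\end{quote}

In every nonlinear member of the family~\eqref{family}, therefore, some heat bath contains two equilibrium black holes that are assigned different temperatures.

\section{Geometric volume and the alternative thermodynamics}
\label{sec:volume}

\subsection{Uniqueness in arbitrary dimension}

The horizon generator of a description is $N$ times that of the UTT, so its geometric volume is $NV_{\rm geo}$. Reference~\cite{CBM26} showed for $D=4$ that the equality $V_1=NV_{\rm geo}$ selects the ATT. We extend this statement to all $D\geq4$, under the same assumptions: the QSR, normalization, and the homogeneity required by dimensional analysis.

Restore $L$ and use the coordinates $(\mu,k_i,L)$, where $k_i\equiv J_i/(\mu L)$. The $k_i$ range over $\mathbb R^n$ and are in one-to-one correspondence with the ratios $a_i/L$. Equation~\eqref{family} and dimensional analysis give $M_1=M_A\,h(k)$, and normalization gives $h(0)=1$. Define a vector field $\mathcal Y$ by
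\begin{equation}
\mathcal Yk_i=k_i~,\qquad \mathcal Y\ln\mu=-\mathcal Y\ln N_A~,\qquad \mathcal Y\ln L=-1-\mathcal Y\ln\mu~.
\end{equation}
It satisfies $\mathcal YM_A=0$ and $\mathcal YJ_i=0$. If $V_1=NV_{\rm geo}$, Eqs.~\eqref{firstlaw} and~\eqref{ATTlaw} imply
\begin{equation}
\mathcal YM_1=N\left(T\,\mathcal YS+V_{\rm geo}\,\mathcal YP\right)=\frac{N}{N_A}\,\mathcal YM_A=0~.
\end{equation}
Hence $\sum_ik_i\,\partial h/\partial k_i=0$. The function $h$ is constant on half-lines from the origin, and continuity gives $h=1$. Since $M_A$ itself has the form~\eqref{family}, \textit{the ATT is the only such description with a geometric volume, in every dimension $D\geq4$.}

\subsection{Absence of a grand-canonical ensemble}

Being nonlinear, the ATT fails the tests of Sections~\ref{sec:unique} and~\ref{sec:zeroth}. It also fails a weaker, global one. Set $L=1$ and let $X_*$ be any rotating black hole, say with $a_1^*\neq0$. The ATT angular velocity
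\begin{equation}
\Omega_{A1}=\frac{N_A\,a_1\Xi_1}{r^2+a_1^2}
\end{equation}
then has the sign of $a_1^*$ at $X_*$. Consider the states with $r=1$, $a_i=0$ for $i>1$, and $a_1\to\mathrm{sgn}(a_1^*)$. They are black holes, since the bracket in Eq.~\eqref{TOmega} exceeds $D-3$. As $\Xi_1\to0$, Eqs.~\eqref{mu}, \eqref{charges} and~\eqref{MA} give, up to positive constants,
\begin{equation}
|J_1|\sim\Xi_1^{-2}~,\qquad M_A\sim\Xi_1^{-1-1/(D-2)}~.
\end{equation}
For $D\geq4$ the angular momentum dominates, and
\begin{equation}
\Psi_A(X)=\beta_A^*\left[M_A(X)-\Omega_{A1}^*J_1\right]-S(X)\longrightarrow-\infty~.
\end{equation}
Thus \textit{the ATT grand potential is unbounded below in the heat bath of every rotating black hole.} No rotating black hole is globally stable in this description, and the corresponding Boltzmann weights cannot be normalized.

The UTT behaves differently. By Eqs.~\eqref{mu} and~\eqref{charges}, the ratio $S/E=2\pi r/[(1+r^2)e]$ is bounded and tends to zero as $E\to\infty$. Since $E>\sum_i|J_i|$, the function $\Psi_0$ is bounded below whenever all $|\Omega_i^*|<1$, which includes every black hole with $r>L$.

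\section{Final Remarks}
\label{sec:final}

The saddle-point QSR compares only the value and the first derivatives of the mass with those of a linear Hamiltonian. Any function that is homogeneous of degree one in the charges passes this test, because it touches its tangent plane along a whole ray. This accounts for the infinite families of Refs.~\cite{CBM26,Ballik}. Gaussian fluctuations probe the second derivatives, and the zeroth law compares different rays. We have shown that either requirement removes the free function. The frame that does not rotate at infinity, which is an input to the uniqueness arguments of Refs.~\cite{GDG,CBM26}, then follows from the thermodynamic requirements and reflection symmetry.

The statements about $\mathcal R$, the zeroth law and the ATT grand potential use only the classical state functions. The interpretation of $\mathcal R^{-1/2}$ as a ratio of partition functions also uses the semiclassical density of states~\eqref{density}, which we assume and do not derive. Descriptions are taken to be independent of $\hbar$, as in the earlier literature. Adding a term $-\frac\hbar2T_1\ln\mathcal R$ to the mass could cancel the Gaussian discrepancy, but it lies outside this class. Nonlinear descriptions, including the ATT, remain valid ways of writing the first law for the same microcanonical entropy. What is excluded is their interpretation as the ensemble computed by the Euclidean path integral.

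For charged black holes, we have treated only the Gaussian condition in four dimensions. Extensions to gauged supergravities and higher-derivative theories remain open. Equation~\eqref{key} suggests that the Weinhold metric at their complex horizons is the quantity to examine.

\appendix

\section{The Weinhold metric along a ray}
\label{app:weinhold}

Here we prove Eq.~\eqref{key} and the stability of large black holes. The pressure is fixed, and products of one-forms are symmetrized. From $\dd S=\beta\,\dd E-\beta\Omega\cdot\dd J$ we have
\begin{equation}
\Hess S=\dd\beta\,\dd E-\dd(\beta\Omega)\cdot\dd J=T\,\dd\beta\,\dd S-\beta\,\dd\Omega\cdot\dd J~,
\end{equation}
and therefore $W=\dd T\,\dd S+\dd\Omega\cdot\dd J$. Introduce
\begin{equation}
u\equiv\ln\mu~,\qquad z\equiv\frac{1-r^2}{1+r^2}~,\qquad\eta\equiv z\,\frac{\dd r}{r}~.
\end{equation}
Equations~\eqref{charges} and~\eqref{UTT} give
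\begin{equation}
\dd S=S(\dd u+\eta)~,\qquad \dd J_i=\mu(j_i\dd u+\dd j_i)~,\qquad
S\dd T+J\cdot\dd\Omega=-\dd(TI)=-\frac\mu2(z\,\dd u+\dd z)~.
\end{equation}
Using the last relation to eliminate $\dd T$, we obtain
\begin{equation}
\frac W\mu=-\frac12(\dd u+\eta)(z\,\dd u+\dd z)+\sum_i\dd\Omega_i\,(\dd j_i-j_i\eta)~.
\label{Wexact}
\end{equation}

Set $y=1+r^2$ and $v=\ln y$. In terms of $y$,
\begin{equation}
z=\frac2y-1~,\qquad\eta=-\frac{1-y/2}{1-y}\,\dd v~,\qquad\Omega_i=-\frac{y\,j_i}{1-y/\Xi_i}~,
\end{equation}
and Eq.~\eqref{mu} gives
\begin{equation}
\dd u=\dd v+\dd\Big[\frac{\epsilon-2}{2}\ln(1-y)+\sum_i\ln\Big(1-\frac{y}{\Xi_i}\Big)\Big]~,
\label{du}
\end{equation}
where $\dd\ln g$ stands for $\dd g/g$. In the coframe $(\dd v,\dd a_i)$, the coefficients of Eq.~\eqref{Wexact} are rational in $y$. The same is true of $\dd E/\mu=e\,\dd u+\dd e$ and $\dd J_i/\mu=j_i\dd u+\dd j_i$. The entries of the matrix $\mu W$ in the coordinates $X$ are the components of $W/\mu$ in the coframe $\dd X/\mu$, so they too are rational in $y$.

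To expand around $y=0$, define
\begin{equation}
\theta_0\equiv e\,\dd v+\dd e~,\qquad\theta_i\equiv j_i\,\dd v+\dd j_i~.
\end{equation}
These forms are linearly independent, because $(\mu,a_i)\mapsto X$ is a diffeomorphism. The bracket in Eq.~\eqref{du} equals $-y(e-\frac12)+O(y^2)$. Hence, with errors measured in the coframe $(\dd v,\dd a_i)$,
\begin{equation}
\dd u=\Big(1+\frac y2\Big)\dd v-y\,\theta_0+O(y^2)~,\qquad\eta=-\Big(1+\frac y2\Big)\dd v+O(y^2)~,\qquad\dd z=-\frac2y\,\dd v~.
\end{equation}
The four factors in Eq.~\eqref{Wexact} become
\begin{align}
\dd u+\eta&=-y\,\theta_0+O(y^2)~, & z\,\dd u+\dd z&=-2\theta_0+O(y)~,\nonumber\\
\dd\Omega_i&=-y\,\theta_i+O(y^2)~, & \dd j_i-j_i\eta&=\theta_i+O(y)~,
\end{align}
so that
\begin{equation}
\frac W\mu=-y\Big(\theta_0^2+\sum_i\theta_i^2\Big)+O(y^2)~.
\end{equation}
Since $\dd E/\mu=\theta_0+O(y)$ and $\dd J_i/\mu=\theta_i+O(y)$, this is Eq.~\eqref{key}.

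For $r\to\infty$ we use the coframe $(\tau,\dd a_i)$, with $\tau\equiv\dd r/r$. Let $\psi\equiv j\cdot\dd a$ and $j_i'\equiv(1+a_i^2)/\Xi_i^2$, so that $\dd j_i=j_i'\dd a_i$. In this limit $z\to-1$, $\dd z\to0$, $\eta\to-\tau$, $\dd u\to(D-1)\tau+2\psi$ and $\dd\Omega_i\to\dd a_i$. Equation~\eqref{Wexact} tends to
\begin{equation}
\frac{(D-1)(D-2)}{2}\Big(\tau+\frac{2\psi}{D-2}\Big)^2+\sum_ij_i'\,\dd a_i^2-\frac{2\psi^2}{D-2}~.
\label{Wlarge}
\end{equation}
By the Cauchy-Schwarz inequality,
\begin{equation}
2\psi^2\leq\Big(\sum_i\frac{2a_i^2}{1+a_i^2}\Big)\sum_ij_i'\,\dd a_i^2\leq n\sum_ij_i'\,\dd a_i^2~.
\end{equation}
Because $n<D-2$, the form~\eqref{Wlarge} is positive definite. All sufficiently large black holes on a given ray are therefore stable.

\section{The Gaussian condition for Kerr-Newman-adS black holes}
\label{app:charged}

Fix a nonextremal black hole with charges $X=(E,J,Q)$. The states $sX$ on its ray have parameters $(sm,a,sq)$, and their horizons lie on the curve
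\begin{equation}
\Delta(r,s)=(r^2+a^2)(1+r^2)-2smr+s^2q^2=0~.
\label{curve}
\end{equation}
For $r>0$ the function $\Delta/r$ is jointly convex in $(r,s)$ and strictly convex in $r$. The state $sX$ is a nonextremal black hole exactly when this function is negative for some $r>0$. The allowed values of $s$ thus form an interval, as stated in Section~\ref{sec:charged}.

At a point where $\Delta(r,1)<0$ we have
\begin{equation}
2mr>(r^2-|a|)^2+(1+|a|)^2r^2+q^2\geq2r|q|(1+|a|)~.
\end{equation}
Hence $m>|q|(1+|a|)$, which by Eq.~\eqref{KN} is the bound
\begin{equation}
E_\pm\equiv E\pm J>|Q|~.
\label{BPS}
\end{equation}

Assume now that $JQ\neq0$. As a quadratic polynomial in $s$, $\Delta$ has discriminant
\begin{equation}
-4q^2\left[r^4+\Big(1+a^2-\frac{m^2}{q^2}\Big)r^2+a^2\right]~.
\end{equation}
This is the square of a complex polynomial only if $m^2=q^2(1\pm a)^2$, which Eq.~\eqref{BPS} excludes. The complex curve~\eqref{curve} is therefore irreducible. With $\sigma\equiv S/\pi$ and $b\equiv B(X)$, we have at the state $sX$
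\begin{equation}
\mathcal R=\det\Big(\mathbf 1+\frac1s\,W^{-1}b\Big)~,\qquad W^{-1}=-\sigma_E\,(\Hess\sigma)^{-1}~,
\label{RKN}
\end{equation}
where $\sigma_E=\partial\sigma/\partial E$. Implicit differentiation shows that $\mathcal R$ is rational in $r$ and $s$. If it is constant on a segment of the ray, it is consequently constant on the entire complex curve. We show that this forces $b=0$.

Eliminating $r$ gives the mass formula of Ref.~\cite{CCK},
\begin{equation}
\Xi^{-4}\Delta(r,s)\Delta(-r,s)=(\sigma^2+\sigma+s^2Q^2)^2+4s^2J^2(1+\sigma)-4s^2E^2\sigma=0~.
\label{quartic}
\end{equation}
Every root $\sigma$ of this equation comes from a point of the curve~\eqref{curve}. Define
\begin{equation}
C\equiv2E^2+2J^2-Q^2=E_+^2+E_-^2-Q^2~,\qquad\varphi\equiv\Big(\frac{E_+E_-}{iQ}\Big)^{1/2}~.
\end{equation}
Substitution in Eq.~\eqref{quartic} yields the three branches
\begin{align}
\sigma&=-1\pm2isE-s^2C+O(s^3)~,&& s\to0~,\label{branch1}\\
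\sigma&=\pm2isJ+s^2C+O(s^3)~,&& s\to0~,\label{branch2}\\
\sigma&=isQ+s^{1/2}\varphi+O(1)~,&& s\to\infty~.\label{branch3}
\end{align}
The first two start at the simple roots $r=\pm i$ and $r=\pm ia$ of $\Delta(r,0)$. For the third, put $\zeta=s^{-1/2}$ and $\sigma=iQ\zeta^{-2}+\delta\,\zeta^{-1}$. Equation~\eqref{quartic} becomes
\begin{equation}
(2iQ\delta+\zeta\delta^2+i\zeta Q+\zeta^2\delta)^2-4(iQ+\zeta\delta)E_+E_-+4\zeta^2J^2=0~,
\end{equation}
which has the simple root $\delta=\varphi$ at $\zeta=0$. By the implicit function theorem, all three expansions converge and can be differentiated term by term with respect to $X$.

Use the coordinates $(E_+,E_-,Q)$, in which $C$ has the matrix $\hat C=\mathrm{diag}(1,1,-1)$. On the three branches, respectively,
\begin{equation}
W^{-1}=\pm i\,\hat C^{-1}+O(s)~,\qquad
W^{-1}=-2sE\,\hat C^{-1}+O(s^2)~,\qquad
W^{-1}=-s\,\varphi_E(\Hess\varphi)^{-1}+O(s^{1/2})~.
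\label{threeW}
\end{equation}
The function $\varphi$ is a monomial with exponents $\nu_A=(\frac12,\frac12,-\frac12)$. With no sum over indices,
\begin{equation}
\varphi_{AB}=\varphi\,\frac{\nu_A\nu_B-\nu_A\delta_{AB}}{X^AX^B}~,\qquad
\big[(\Hess\varphi)^{-1}\big]^{AB}=-\frac{X^AX^B}{\varphi}\Big(\frac{\delta_{AB}}{\nu_A}+2\Big)~,\qquad
\frac{\varphi_E}{\varphi}=\frac{E}{E_+E_-}~.
\end{equation}
For a covector $w=(w_+,w_-,w_Q)$ that annihilates $X$, it follows that
\begin{equation}
\varphi_E(\Hess\varphi)^{-1}(w,w)=4E\,w_+w_-~.
\label{infinity}
\end{equation}

Homogeneity of $M_1$ gives $bX=0$. Thus $b$ has rank at most two, and it is a real combination of squares of independent covectors that annihilate $X$. Since $C>0$ by Eq.~\eqref{BPS}, the form $\hat C^{-1}$ is nondegenerate on the plane of such covectors. If $b$ had rank two, Eqs.~\eqref{RKN} and~\eqref{threeW} would give $\mathcal R$ a double pole on the branch~\eqref{branch1}, contradicting its constancy.

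If $b$ has rank one, write $b=\lambda\,w\otimes w$, with $\lambda\neq0$ and $w\neq0$. Then $\mathcal R=1+\lambda\,W^{-1}(w,w)/s$. The absence of a pole on the branch~\eqref{branch1} requires
\begin{equation}
\hat C^{-1}(w,w)=w_+^2+w_-^2-w_Q^2=0~.
\label{null}
\end{equation}
On the branch~\eqref{branch2} we then have $\mathcal R\to1$, so the constant value of $\mathcal R$ is one. On the branch~\eqref{branch3}, Eq.~\eqref{infinity} gives $\mathcal R\to1-4\lambda E\,w_+w_-$, so that $w_+w_-=0$. If $w_+=0$, Eq.~\eqref{null} gives $|w_-|=|w_Q|\neq0$, and $w_-E_-+w_QQ=0$ implies $E_-=|Q|$. If $w_-=0$, the same reasoning gives $E_+=|Q|$. Both contradict Eq.~\eqref{BPS}, and therefore $b=0$.

\end{document}
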